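\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\spt}{\mathop{\mathrm{spt}}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\begin{center}
{\Large\bf Newman's Conjecture for the Rank and the Crank\\[4pt]
of Partitions at the Primes $2$ and $3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Let $N(r,t,n)$ and $M(r,t,n)$ count the partitions of $n$ whose rank, respectively crank, is congruent to $r$ modulo $t$. Newman conjectured that the partition function $p(n)$ takes every residue modulo every integer infinitely often. This is known for moduli prime to $6$ and is open for the moduli $3$ and $4$. Parkin and Shanks conjectured that $p(n)$ is odd for half of all $n\le X$, and the best known lower bound is of order $X^{4/5}/\log X$. In this paper, we prove Newman's conjecture at the primes $2$ and $3$ for the rank and the crank. If $t$ is a power of $2$ and $2r\not\equiv0\pmod t$, then $N(r,t,n)$ takes every residue modulo every power of $2$ for $\gg X/\log X$ integers $n\le X$. In particular, both parities occur with the optimal exponent $1$. If $t>1$ is a power of $3$, then $N(r,t,n)$ takes every residue modulo every power of $3$ infinitely often, for every $r$. The same statements hold for $M(r,t,n)$ when $t\ge9$.

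\section{Introduction}

The aim of this paper is to find which residues modulo powers of $2$ and $3$ are taken by the number of partitions whose rank or crank lies in a given congruence class. For a partition $\lambda$, Dyson's rank \cite{Dyson44} is $\lambda_1$ minus the length of $\lambda$. If $\lambda$ has $\omega$ ones, its crank \cite{AG} is $\lambda_1$ when $\omega=0$, and is $\#\{i:\lambda_i>\omega\}-\omega$ when $\omega>0$.

We write $N(m,n)$ and $M(m,n)$ for the numbers of partitions of $n$ with rank $m$ and with crank $m$. As usual, the empty partition has rank and crank $0$, and the nonzero values of $M(m,1)$ are taken to be $M(\pm1,1)=1$ and $M(0,1)=-1$. Both functions are even in $m$. Put
\[
N(r,t,n)=\sum_{m\equiv r\ (\mathrm{mod}\ t)}N(m,n),\qquad
M(r,t,n)=\sum_{m\equiv r\ (\mathrm{mod}\ t)}M(m,n).
\]

The sizes of these numbers are well understood. For instance, Chen, Ji and Zang \cite{CJZ} showed that the cumulative distributions of the rank and the crank interlace. One of their inequalities contains a conjecture that Kaavya \cite{Kaavya} made while studying the parity of $p(n)$. Much less is known about residues, where there are two classical problems. Newman \cite{Newman} conjectured that $p(n)$ takes every residue modulo every positive integer infinitely often. Parkin and Shanks \cite{PS} conjectured that $p(n)$ is odd for half of all $n$. The strongest results on these problems are recent.

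\begin{thm}[Choi \cite{Choi}]
Newman's conjecture holds for every modulus prime to $6$.
\end{thm}

\begin{thm}[Wang \cite{Wang}]
The function $p(n)$ takes each parity for $\gg X^{4/5}/\log X$ integers $n\le X$.
\end{thm}

The primes $2$ and $3$ are exceptional. It is not known whether $p(n)$ is divisible by $3$, or by $4$, infinitely often, and Radu \cite{Radu} proved that $p(n)$ does not vanish identically modulo $2$ or $3$ on any arithmetic progression. The congruences of Mahlburg \cite{Mahlburg} for the crank and of Bringmann and Ono \cite{BO} for the rank are also for moduli prime to $6$.

We show that at these two primes both problems become accessible once the partitions are sorted by rank or by crank. In what follows, $S$ stands for either $N$ or $M$. The implied constants depend on $t$ and $j$.

\begin{thm}\label{main2}
Let $t$ be a power of $2$, and let $2r\not\equiv0\pmod t$. If $S=M$, assume that $t\ge16$. Then for every $j\ge1$ and every integer $c$,
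\begin{equation}
\#\{n\le X: S(r,t,n)\equiv c\pmod{2^j}\}\gg\frac{X}{\log X}.
\end{equation}
For $c=0$, the left side is $\gg X$.
\end{thm}

\begin{thm}\label{main3}
Let $t\ge3$ be a power of $3$, and let $r$ be any integer. If $S=M$, assume that $t\ge9$. Then for every $j\ge1$ and every integer $c$,
\begin{equation}
\#\{n\le X: S(r,t,n)\equiv c\pmod{3^j}\}\gg\frac{\sqrt X}{\log X}.
\end{equation}
For $c=0$, the left side is $\gg X$.
\end{thm}

Thus the analogue of Newman's conjecture holds modulo all powers of $2$ in the first case and modulo all powers of $3$ in the second. Theorem \ref{main2} also gives the exponent $1$ predicted by Parkin and Shanks, and it does so for every residue. For example, $N(1,4,n)$ is the number of partitions of $n$ with positive odd rank. This number is congruent to $6$ modulo $8$ for $\gg X/\log X$ integers $n\le X$.

Some restrictions on $r$ and $t$ are to be expected. By symmetry, $S(t/2,t,n)$ is always even and $S(0,t,n)\equiv p(n)\pmod2$. Dyson's identity $\sum_m m^2M(m,n)=2np(n)$ \cite{Dyson89} gives
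\[
M(1,4,n)\equiv np(n)\pmod 2,\qquad M(1,3,n)\equiv np(n)\pmod3 .
\]
So these cases lead back to $p(n)$. The theorems do not settle either conjecture for $p(n)$ itself, and the bound $X/\log X$ falls short of a positive proportion. For $t=4$ and $j=1$, Theorem \ref{main2} can be read off from the known parity of the spt-function \cite{AGL}, since $N(1,4,n)\equiv np(n)-\spt(n)\pmod 2$.

The proofs have three steps. Let $\ell$ be $2$ or $3$. First, we subtract from $S(r,t,n)$ an explicit $\ell$-adic multiple of $p(n)$, chosen so that the remainder is congruent to a cusp form. The multiplier has $\ell$-adic zeros, and near them $S(r,t,n)$ is itself a coefficient of a cusp form. Second, we show that this cusp form is nonzero modulo $\ell$. Its first nonzero coefficient can lie far out, so we use diamond operators to move the question to the partitions of $1$ and of $3$. Third, Hecke operators produce all residues.

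Several tools come from earlier work. The structure of the rank and crank moments is due to Atkin and Garvan \cite{AtG}, and it was applied to congruences in \cite{BGM}. Poles are removed with an eta-quotient as in \cite{Mahlburg,Treneer}. Lemma \ref{diamond} is a form of a theorem of Katz \cite{Katz}. The use of Hecke operators for Newman's conjecture follows \cite{BrO,Choi}, Lemma \ref{serre} is an argument of Serre \cite{Serre}, and the comparison of $U_Q$ with $V_Q$ through Sturm's bound is borrowed from Kohnen and Ono \cite{KO}.

The remaining sections are arranged as follows. Section 2 contains the reduction to cusp forms. In Section 3, we prove the nonvanishing modulo $\ell$. In Section 4, we complete the proofs of Theorems \ref{main2} and \ref{main3}.

\section{Reduction to Cusp Forms}

Throughout, $\ell\in\{2,3\}$, $q=e^{2\pi i\tau}$ and $\theta=q\,\frac{d}{dq}$. For each $n$, fix a square root $u_n\in\Z_\ell^\times$ of $1-24n$. For the crank, put $w(n)=1$ for all $n$. For the rank, put $w(n)=1$ if $n\equiv1,2\pmod5$, that is, if $\leg{24n-1}5=-1$, and put $w(n)=0$ otherwise. For $G=\sum g(n)q^{n-1/24}$, we write
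\[
G^w=\sum w(n)g(n)q^{24n-1}.
\]

Let $\mathcal F$ be the set of continuous functions $\Z_\ell\to\Z_\ell$. By Mahler's theorem, the polynomials in $\mathcal F$ are dense in $\mathcal F$. For $u\in\Z_\ell^\times$, define
\[
\beta_u(y)=\frac{u\sinh(y/2)}{\sinh(uy/2)} .
\]
This is a power series in $y$ whose coefficients are polynomials in $u^2$. So $B_u=\beta_u(d/dm)$ acts on polynomials $h(m)$. When $u$ is a positive odd integer, $B_u$ is the inverse of the average
\[
(A_uh)(m)=\frac1u\sum_{|i|<u/2}h(m+i).
\]
Since $1-A_u$ lowers degrees and preserves $\mathcal F$, the operator $B_u=\sum_{i\ge 0}(1-A_u)^i$ preserves the polynomials in $\mathcal F$. By continuity in $u$, this holds for all $u\in\Z_\ell^\times$. Hence $B_u$ extends to $\mathcal F$, it preserves congruences, and $B_uh$ is continuous in $u$.

For $h\in\mathcal F$ and $d\in\Z_\ell^\times$, put
\[
\phi_h(u)=(B_uh)(0),\qquad h_d(m)=(B_dh)(dm).
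\]
The function $\phi_h$ is even. The identity $\beta_d(y)\beta_u(dy)=\beta_{du}(y)$ shows that
\begin{equation}\label{cocycle}
\phi_{h_d}(u)=\phi_h(du).
\end{equation}
For an even continuous function $\psi:\Z_\ell^\times\to\Z_\ell$, put $\psi_d(u)=\psi(du)$ and
\begin{equation}\label{defF}
F(h,\psi)=\sum_{n\ge0}w(n)\psi(u_n)\Big(\sum_mh(m)S(m,n)-\phi_h(u_n)p(n)\Big)q^{24n-1}.
\end{equation}

We call a positive integer a \emph{level} if it is divisible by $576$ and has no prime factor above $5$. The goal of this section is the following statement.

\begin{thm}\label{reduction}
Let $h$ and $\psi$ be as above.
\begin{itemize}
\item[(i)] For every $j$, there are a level $L$ and an integer $\lambda\ge3$ such that $F(h,\psi)$ is congruent modulo $\ell^j$ to a form in $S_{\lambda+1/2}(\Gamma_1(L))$ with integer coefficients.
\item[(ii)] If $F(h,\psi)\equiv0\pmod\ell$, then $F(h_d,\psi_d)\equiv0\pmod \ell$ for all $d\in\Z_\ell^\times$.
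\end{itemize}
\end{thm}

Let $k$ be an even integer. We say that $F\in\Q[[q]]$ is \emph{admissible of weight $k$} if, for every $J$, it is congruent modulo $\ell^J$ to a form with rational coefficients in $S_{k'-1/2}(\Gamma_0(L),\chi_{12})$, for some level $L$ and some $k'\equiv k\pmod{2\ell^J}$. Here $\chi_{12}=\leg{12}{\cdot}$ is the character of $\eta(24\tau)\in S_{1/2}(\Gamma_0(576),\chi_{12})$. An admissible series has $\ell$-adically bounded denominators.

Put $\mathcal S=\sum_{n\ge1}\spt(n)q^{n-1/24}$. We need a theorem of Bringmann \cite{Bringmann}, in the form used in \cite{AA}. There is a non-holomorphic period integral $\mathcal N$ of $\eta$ such that
\begin{equation}\label{sptmod}
\eta\cdot(\mathcal S+\mathcal N)-\tfrac1{12}E_2
\end{equation}
transforms with weight $2$ under $SL_2(\Z)$. The function $\mathcal N$ decays exponentially at $i\infty$, and its Fourier expansion involves only the exponents $-m^2/24$.

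\begin{lem}\label{adm}
\begin{itemize}
\item[(i)] If $F$ is admissible of weight $k$, then $\theta F$ is admissible of weight $k+2$.
\item[(ii)] If $G\in\Q[E_2,E_4,E_6]$ is homogeneous of weight $k$ and has constant term $0$, then $(G/\eta)^w$ is admissible of weight $k$.
\item[(iii)] In the case of the rank, $\mathcal S^w$ is admissible of weight $2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K$ be a large power of $\ell$, and put
\[
E^*=\frac{E_2(\tau)-KE_2(K\tau)}{1-K}\in M_2(\Gamma_0(K)).
\]
This form has constant term $1$, and $E^*\equiv E_2\pmod K$.

If $f$ is a cusp form of weight $\kappa$, then $\theta f+\frac\kappa{12}(E^*-E_2)f$ is a cusp form of weight $\kappa+2$ with the same character. It tends $\ell$-adically to $\theta f$ as $K\to\infty$. This proves (i).

For (ii), let $\Psi$ be obtained from $G/\eta$ by replacing $E_2$ with $E^*$. For (iii), let $k=2$ and
\[
\Psi=\mathcal S+\mathcal N+\frac{E^*-E_2}{12\eta}.
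\]
In both cases $\eta\Psi$ transforms with weight $k$ under $\Gamma_0(K)$, and $\Psi$ decays exponentially at $i\infty$. Hence $\Psi$ decays at every rational point whose denominator is divisible by $K$. Moreover, $\Psi(24\tau)$ transforms with weight $k-\frac12$ and character $\chi_{12}$ under $\Gamma_0(576K)$.

For the crank, let $\Psi^w=\Psi(24\tau)$. For the rank, let $\Psi^w$ be the part of $\Psi(24\tau)$ with exponents $x$ satisfying $\leg x5=-1$. This quadratic twisting removes $\mathcal N$, multiplies the level by $25$ and keeps the character. The result is a linear combination of the functions $\Psi(24\tau+24b/5)$ with $b\in\Z$. So in both cases $\Psi^w$ is weakly holomorphic, and it vanishes at each cusp whose denominator is divisible by $K'=\ell^3K$.

The form $\Xi=\Delta(\tau)^{K'}/\Delta(K'\tau)$ is holomorphic of weight $12(K'-1)$ on $\Gamma_0(K')$. It vanishes at all the other cusps, and $\Xi\equiv1\pmod\ell$. Thus $\Psi^w\Xi^e$ is a cusp form when $e$ is a large power of $\ell$. For $K$ and $e$ large enough, it gives the required congruence.
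\end{proof}

For even $k\ge2$, define rational numbers $c_k(n)$ by
\begin{equation}\label{defck}
\sum_mS(m,n)e^{my}-\beta_{u_n}(y)p(n)=2\sinh(y/2)\sum_{k}c_k(n)y^{k-1},
\end{equation}
and put $C_k=\sum_n c_k(n)q^{n-1/24}$. Note that $c_k(0)=0$.

\begin{lem}\label{Ck}
The series $C_k^w$ is a rational linear combination of admissible series of weight $k$.
\end{lem}

\begin{proof}
Let $\mathcal Q_k$ be the space of series $G/\eta$ with $G\in\Q[E_2,E_4,E_6]$ homogeneous of weight $k$. Then $\theta\mathcal Q_k\subseteq\mathcal Q_{k+2}$. Put
\[
\mathcal C=\sum_{m,n}\frac{M(m,n)e^{my}q^{n-1/24}}{2\sinh(y/2)},\qquad
\mathcal R=\sum_{m,n}\frac{N(m,n)e^{my}q^{n-1/24}}{2\sinh(y/2)} .
\]
After division by $2\sinh(y/2)$, the term $\beta_{u_n}(y)p(n)$ in \eqref{defck} contributes to $C_k$ a rational multiple of
\[
\sum_n u_n^kp(n)q^{n-1/24}=(-24\theta)^{k/2}\eta^{-1}\in\mathcal Q_k .
\]

The crank generating function is $(q;q)_\infty/\big((e^yq;q)_\infty(e^{-y}q;q)_\infty\big)$. Taking its logarithm gives
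\begin{equation}\label{crankexp}
\mathcal C=\frac1{\eta\,y}\exp\Big(2\sum_{k\ge2,\ k\text{ even}}G_k\frac{y^k}{k!}\Big),
\end{equation}
where $G_k$ is the multiple of the Eisenstein series $E_k$ whose nonconstant part is $\sum\sigma_{k-1}(n)q^n$. So $C_k\in\mathcal Q_k$ for the crank.

For the rank, write $\mathcal R=\sum\rho_ky^{k-1}$. In this notation, the rank-crank differential equation of Atkin and Garvan \cite{AtG} reads
\[
(6\theta+\partial_y^2)\mathcal R=2\eta^2\mathcal C^3 .
\]
Together with \eqref{crankexp}, it gives $6\theta\rho_k+k(k+1)\rho_{k+2}\in\mathcal Q_{k+2}$. The identities of Andrews \cite{Andrews} and Dyson \cite{Dyson89} give
\[
2\spt(n)=\sum_mm^2\big(M(m,n)-N(m,n)\big),
\]
so that $\rho_2+\mathcal S\in\mathcal Q_2$. By induction, $C_k$ is the sum of an element of $\mathcal Q_k$ and a rational multiple of $\theta^{k/2-1}\mathcal S$.

In both cases, the element $G/\eta$ of $\mathcal Q_k$ has $G$ with constant term $0$, because $c_k(0)=0$. Now apply Lemma \ref{adm}.
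\end{proof}

\begin{lem}\label{diamond}
Let $F=\sum_iF_i$ be a finite sum, where $F_i$ is a $\Q_\ell$-multiple of an admissible series of weight $k_i$. Suppose that $F\in\Z_\ell[[q]]$. Then $F$ has the property in Theorem \ref{reduction}(i), and
\[
\sum_id^{k_i}F_i\in\Z_\ell[[q]]\qquad\text{for all } d\in\Z_\ell^\times .
\]
\end{lem}

\begin{proof}
Fix $j$. Choose forms $f_i\in S_{k_i'-1/2}(\Gamma_0(L),\chi_{12})$ with rational coefficients such that $d^{k_i'}f_i\equiv d^{k_i}F_i\pmod{\ell^j}$ for all $d\in\Z_\ell^\times$. Let $K$ be a large power of $\ell$, and enlarge $L$ so that $K\mid L$.

For $a$ prime to $K$, we use Hecke's Eisenstein series of weight one on $\Gamma_1(K)$,
\[
\mathcal E_a=\frac12-\Big\{\frac aK\Big\}+\sum_{n\ge1}\Big(\sum_{e\mid n,\ e\equiv a\ (K)}1-\sum_{e\mid n,\ e\equiv-a\ (K)}1\Big)q^n .
\]
If $\gamma\in\Gamma_0(K)$ has upper left entry $\alpha$, then $\mathcal E_a|\gamma=\mathcal E_{a\alpha}$. Hence $E=\mathcal E_1/(\frac12-\frac1K)$ satisfies
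\[
E\equiv1,\qquad E|\gamma\equiv\alpha\pmod{K/\ell}.
\]

Choose an even $\kappa\ge4$ exceeding all the $k_i'$. The form $f=\sum f_iE^{\kappa-k_i'}$ lies in $S_{\kappa-1/2}(\Gamma_1(L))$, and $f\equiv F\pmod{\ell^j}$ when $K$ is large. Multiplying $f$ by a suitable integer congruent to $1$ modulo $\ell^j$ clears its denominators. This proves the first assertion.

The form $f\cdot\eta(24\tau)\in S_\kappa(\Gamma_1(L))$ is $\ell$-integral, and diamond operators preserve integrality in integer weight \cite[\S12]{DI}. Each $f_i\cdot\eta(24\tau)$ has trivial character. Choose $\gamma\in\Gamma_0(L)$ with $\alpha d\equiv1\pmod K$. Then
\[
(f\cdot\eta(24\tau))|\gamma\equiv\alpha^\kappa\eta(24\tau)\sum_id^{k_i}F_i\pmod{\ell^j}.
\]
The left side is $\ell$-integral, and $\eta(24\tau)$ is invertible in $\Z((q))$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
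The map $u\mapsto(1-u^2)/24$ is a homeomorphism from $\Z_\ell^\times/\{\pm1\}$ onto $\Z_\ell$. Both assertions depend only on $h$ and $\psi$ modulo a power of $\ell$. By Mahler's theorem, we may therefore assume that $h$ is a polynomial and that $\psi(u)=\sum_i\mu_iu^{2i}$ is a polynomial.

Let $\lambda_k(h)$ be the value at $m=0$ of $2\sinh(D/2)D^{k-1}h$, where $D=d/dm$. By \eqref{defck},
\begin{equation}\label{expand}
F(h,\psi)=\sum_{k,i}\lambda_k(h)\mu_i(-\theta)^iC_k^w ,
\end{equation}
and the sum is finite. By Lemmas \ref{adm} and \ref{Ck}, the term indexed by $(k,i)$ is a combination of admissible series of weight $k+2i$. So (i) follows from Lemma \ref{diamond}.

The identity
\[
\beta_d(y)\cdot2\sinh(dy/2)(dy)^{k-1}=d^k\cdot2\sinh(y/2)y^{k-1}
\]
shows that $\lambda_k(h_d)=d^k\lambda_k(h)$. Hence $F(h_d,\psi_d)$ is obtained from \eqref{expand} by multiplying each term by $d^{k+2i}$. Applying Lemma \ref{diamond} to $F(h,\psi)/\ell$ proves (ii).
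\end{proof}

\section{Nonvanishing Modulo $\ell$}

From now on, $t>1$ is a power of $\ell$ and $h$ is the characteristic function of $r+t\Z_\ell$. We write $\phi=\phi^{(r)}$ for $\phi_h$. For a positive odd integer $v$, put
\[
e(v)=\Big\lfloor\frac{(2r+1)v}{2t}\Big\rfloor-\Big\lfloor\frac{(2r-1)v}{2t}\Big\rfloor .
\]
This is the number of integers $i$ with $|i|<v/2$ and $i\equiv vr\pmod t$.

\begin{lem}\label{formula}
If $u\in\Z_\ell^\times$ and $uv\equiv1\pmod{2t\Z_\ell}$, then
\begin{equation}\label{phi}
\phi(u)=u\,e(v)-\frac{uv-1}t .
\end{equation}
\end{lem}

\begin{proof}
By continuity, we may assume that $u$ is a positive odd integer, so that $2t\mid uv-1$. Put
\[
h^*(m)=u\sum_{|i|<v/2}h(m+ui)-\frac{uv-1}t .
\]
Then
\[
(A_uh^*)(m)=\sum_{|i|<uv/2}h(m+i)-\frac{uv-1}t .
\]
The integers $m+i$ in this sum cover each class modulo $t$ exactly $(uv-1)/t$ times, and they cover the class of $m$ once more. So $A_uh^*=h$, and $\phi(u)=h^*(0)$.
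\end{proof}

On each class modulo $2t\Z_\ell$, the function $\phi$ is thus affine, and its slope is a unit divided by $t$. We record four consequences.
\begin{itemize}
\item[(a)] The function $\phi$ maps each class modulo $\ell t$ in $\Z_\ell^\times$ onto a class modulo $\ell$.
\item[(b)] If $\ell=3$, then $\phi$ maps each class modulo $t$ in $\Z_3^\times$ onto $\Z_3$.
\item[(c)] If $\ell=2$, then $\phi(u)\equiv e(v)\pmod2$.
\item[(d)] The function $h_d(m)=\phi^{(r-dm)}(d)$, taken modulo $\ell$, depends only on $d$ modulo $\ell t$.
\end{itemize}

\begin{thm}\label{nonvanishing}
Assume the hypotheses of Theorem \ref{main2} if $\ell=2$, and those of Theorem \ref{main3} if $\ell=3$. For every $j\ge1$, there is an integer $n\ge0$ such that
\[
w(n)=1,\qquad\phi(u_n)\equiv0\pmod{\ell^j},\qquad S(r,t,n)\not\equiv0\pmod\ell .
\]
\end{thm}

\begin{proof}
Suppose that there is no such $n$. Let $\psi$ be the characteristic function of the set of $u$ with $\phi(u)\equiv0\pmod{\ell^j}$. Then $F(h,\psi)\equiv0\pmod\ell$. By Theorem \ref{reduction}(ii) and \eqref{cocycle}, we have $\sum_m h_d(m)S(m,n)\equiv0\pmod\ell$ whenever $w(n)=1$ and $\phi(du_n)\equiv0\pmod{\ell^j}$.

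If we only know that $\phi(du_n)\equiv0\pmod\ell$, then by (a) we can change $d$ within its class modulo $\ell t$ so that $\phi(du_n)=0$. By (d), it follows that for all $d\in\Z_\ell^\times$ and all $n$ with $w(n)=1$,
\begin{equation}\label{key}
\phi(du_n)\equiv0\pmod\ell\quad\Longrightarrow\quad\sum_mh_d(m)S(m,n)\equiv0\pmod\ell .
\end{equation}

We regard $\phi$ modulo $\ell$ as a function on the group $\Gamma_t=(\Z/\ell t\Z)^\times/\{\pm1\}$. This group is cyclic. It is generated by $u_1$, because $u_1^2=-23$ is congruent to $9$ modulo $16$ and to $4$ modulo $9$. There are three cases.

\medskip\noindent Case 1: $S=N$. Take $n=1$ in \eqref{key}. The sum is then $h_d(0)=\phi(d)$. So the zero set of $\phi$ in $\Gamma_t$ is stable under multiplication by $u_1^{-1}$, and it is either empty or all of $\Gamma_t$. For $\ell=3$, this contradicts (b). For $\ell=2$, the condition $2r\not\equiv0\pmod t$ gives $e(1)=0$ and $e(t-1)=1$, which contradicts (c).

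\medskip
For the crank, we first evaluate the sums in \eqref{key}. We may take $d$ to be a positive odd integer. For $s\in\frac12+\Z$, put $\delta h(s)=h(s+\frac12)-h(s-\frac12)$. Since $h=A_dB_dh$, we have
\[
d\,\delta h(s)=(B_dh)(s+d/2)-(B_dh)(s-d/2),
\]
and hence $\delta h_d(s)=d\,\delta h(ds)$. For odd $x$, put $\gamma(x)=\delta h(x/2)-\delta h(-x/2)$. Then $\gamma=\epsilon_{2r-1}-\epsilon_{2r+1}$, where $\epsilon_a$ is the characteristic function of the class of $a$ modulo $2t$ minus that of the class of $-a$. The partitions of $3$ have cranks $3$, $0$ and $-3$. Summing the differences $\delta h_d$, we obtain
\begin{align}
\sum_mh_d(m)M(m,1)&=\phi(d)+d\gamma(d),\label{n1}\\
\sum_mh_d(m)M(m,3)&=3\phi(d)+d\big(\gamma(d)+\gamma(3d)+\gamma(5d)\big).\label{n3}
\end{align}

\medskip\noindent Case 2: $S=M$ and $\ell=3$. Here $\gamma$ is an odd function on $\Z/t\Z$. By (b), each unit class modulo $t$ contains some $d$ with $\phi(du_3)=0$. So \eqref{key} and \eqref{n3} give
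\begin{equation}\label{rel3}
\gamma(d)-\gamma(-5d)\equiv-\gamma(3d)\pmod3
\end{equation}
for all $d$ in the group $U$ of classes modulo $t$ that are congruent to $1$ modulo $3$. This group has order $t/3\ge3$, and it is generated by $-5$.

Subcase 2.1: $3\mid r$. Then $\gamma(3d)=0$, so $\gamma$ is constant modulo $3$ on $U$. But the restriction of $-\gamma$ to $U$ is the sum of the characteristic functions of the points $1+2r$ and $1-2r$. This is not constant modulo $3$.

Subcase 2.2: $3\nmid r$. Then exactly one of $2r\pm1$ is a unit, and $\gamma$ is nonzero at exactly one point of $U$. So the left side of \eqref{rel3} is nonzero modulo $3$ at exactly two points of $U$. The right side is invariant under $d\mapsto d+t/3$, so the size of its support is divisible by $3$. This is a contradiction.

\medskip\noindent Case 3: $S=M$ and $\ell=2$. Suppose first that $t=16$. By symmetry, we may assume that $1\le r\le7$. In each column of Table \ref{tab}, we have $v^2(1-24n)\equiv1\pmod{64}$ and $e(v)=0$, while $M(r,16,n)$ is odd. By (c), this contradicts \eqref{key} with $d=1$.

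\begin{table}[h]
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&7\\ \hline
n&1&13&8&9&8&8&11\\
v&5&11&1&5&1&1&3\\
M(r,16,n)&1&7&1&1&1&1&3
\end{array}
\]
\caption{The crank modulo $16$.}\label{tab}
\end{table}

Now let $t\ge32$. By \eqref{key} and \eqref{n1}, if $\phi(d)$ is odd and $\phi(du_1)$ is even, then $\gamma(d)$ is odd. This forces $d=2r\pm1$ in $\Gamma_t$. Around the cycle $\Gamma_t$, the changes from odd to even are as numerous as the changes from even to odd. So
\begin{equation}\label{four}
\#\{d\in\Gamma_t:\phi(d)\not\equiv\phi(du_1)\pmod2\}\le4 .
\end{equation}
We shall show that the left side is at least $6$.

Since $45^2=-23+2^{11}$, we may assume that $u_1\equiv45\pmod{128}$. Choose a positive integer $g\equiv u_1\pmod{4t}$. For each power of two $T$ with $32\le T\le t$ and for odd $x$, put
\[
\omega_T(x)=\Big\lfloor\frac{gx}{2T}\Big\rfloor+\Big\lfloor\frac x{2T}\Big\rfloor\pmod2 .
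\]
This is a function on $\Gamma_T$. Let $W_T$ be the size of its support, and put
\[
D_T(z)=\#\{x\in\Gamma_T:\omega_T(x)\ne\omega_T(zx)\}.
\]
We have
\[
e(gv)+e(v)\equiv\omega_t((2r+1)v)+\omega_t((2r-1)v)\pmod2 .
\]
So by (c), the left side of \eqref{four} equals $D_t(z)$ with $z=(2r+1)/(2r-1)$. Moreover, $z\ne1$ in $\Gamma_t$, since $2r\not\equiv0\pmod t$.

The identity $\lfloor y\rfloor+\lfloor y+\frac12\rfloor=\lfloor2y\rfloor$ and the congruence $g\equiv1\pmod4$ give
\[
\omega_T(x)+\omega_T(x+T)=\omega_{T/2}(x)\qquad(T\ge64).
\]
The kernel of the map $\Gamma_T\to\Gamma_{T/2}$ is $\{1,1+T\}$. It follows that
\begin{equation}\label{mono}
D_T(z)\ge D_{T/2}(z),\qquad W_T\ge W_{T/2},\qquad D_T(1+T)=2W_{T/2}.
\end{equation}

The powers $45^i$ modulo $128$ for $0\le i\le16$ are
\[
1,\,45,\,105,\,117,\,17,\,125,\,121,\,69,\,33,\,77,\,9,\,21,\,49,\,29,\,25,\,101,\,65 .
\]
Thus $\omega_{32}(45^i)=1$ exactly when $i$ lies in the subset $\{1,3,4,7,8,9,14\}$ of $\Z/16\Z$. This set meets its translates by $1,2,\ldots,8$ in $3,2,3,2,4,4,2,2$ points. Hence $W_{32}=7$, and $D_{32}(z)\ge6$ for all $z\ne1$ in $\Gamma_{32}$.

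If our $z$ is nontrivial in $\Gamma_{32}$, then \eqref{mono} gives $D_t(z)\ge6$. Otherwise $z=1+T$ in $\Gamma_T$ for some $T$ with $64\le T\le t$, and \eqref{mono} gives $D_t(z)\ge14$. Both bounds contradict \eqref{four}.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

It remains to show that one coefficient prime to $\ell$ forces all residues to occur. The difficult residues are the even ones when $\ell=2$.

\begin{thm}\label{hecke}
Let $j\ge2$ and $\lambda\ge3$, and let $L$ be a level. Let $f=\sum a(x)q^x\in S_{\lambda+1/2}(\Gamma_1(L))$ have integer coefficients. Suppose that $f\not\equiv0\pmod\ell$, and that $\ell^j\mid a(x)$ unless $x\equiv23\pmod{24}$.
\begin{itemize}
\item[(i)] There is a prime $Q>5$ such that $\ell^j\mid a(Q^{2\ell^j-1}x)$ for all $x$ prime to $Q$.
\item[(ii)] For every $c$, the number of $x\le X$ with $a(x)\equiv c\pmod{\ell^j}$ is $\gg X/\log X$ if $\ell=2$, and $\gg\sqrt X/\log X$ if $\ell=3$.
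\end{itemize}
\end{thm}

We use the following standard facts. Spaces of cusp forms have bases of eigenforms for the Hecke operators away from the level, with algebraic coefficients of bounded denominator. By Deligne \cite{Deligne}, the eigenvalues in integer weight are traces of Frobenius elements in $\ell$-adic representations that are unramified outside $\ell$ and the level. By Shimura \cite{Shimura} and Niwa \cite{Niwa}, the eigenvalues of $T(Q^2)$ on $S_{\lambda+1/2}(\Gamma_1(L))$ are those of cusp forms of weight $2\lambda$ and level dividing $L$. Put $\vartheta=\sum_{n\in\Z}q^{n^2}$, so that $\vartheta\equiv1\pmod2$.

\begin{lem}\label{serre}
Let $g=\sum b(x)q^x$ be a cusp form of half-integral weight at least $3/2$ on $\Gamma_1(L')$, with integer coefficients. Suppose that $b(x_0)$ is odd, and that some prime $\pi\nmid L'$ divides $x_0$ to an odd power. Then there are an integer $x_1$ and a Frobenius class, in a finite Galois extension unramified outside $L'$, such that $b(Px_1)$ is odd for every prime $P\nmid x_1$ in this class.
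\end{lem}

\begin{proof}
The form $G=g\vartheta$ has integer weight, and $G\equiv g\pmod2$. Write $x_0=\pi^ex'$ with $\pi\nmid x'$. The coefficient of $q^{x'}$ in $T_{\pi^e}G$ is odd. Since $e$ is odd, $T_{\pi^e}$ is a multiple of $T_\pi$ in the Hecke algebra. Hence $T_\pi G$ has an odd coefficient, say at $q^{x_1}$.

Decomposing $G$ into eigenforms shows that $T_PG$ modulo $2$ depends only on the Frobenius class of $P$ in a finite Galois extension unramified outside $L'$. If $P\nmid x_1$ has the same class as $\pi$, then $b(Px_1)$ is congruent modulo $2$ to the coefficient of $q^{x_1}$ in $T_PG$. So it is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
Decompose $f$ into eigenforms, and reduce their Galois representations modulo a high power of $\ell$. We obtain a finite Galois extension $\mathbb K$ of $\Q$, unramified outside $2$, $3$ and $5$, such that every prime $Q$ splitting completely in $\mathbb K$ satisfies
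\[
Q\equiv1\pmod{L\ell^j},\qquad T(Q^2)f\equiv2f\pmod{\ell^j}.
\]
We call these primes \emph{good}. For a good prime $Q$,
\begin{equation}\label{rec}
a(Q^2x)+\leg xQa(x)+a(x/Q^2)\equiv2a(x)\pmod{\ell^j}.
\end{equation}
By induction on $i\ge 0$, it follows that modulo $\ell^j$,
\begin{equation}\label{mult}
a(Q^{2i}x)\equiv
\begin{cases}
a(x)&\text{if }\leg xQ=1,\\[3pt]
(2i+1)a(x)&\text{if }\leg xQ=-1,\\[3pt]
(i+1)a(x)&\text{if }Q\,\|\,x .
\end{cases}
\end{equation}
The last line with $i=\ell^j-1$ proves (i), and hence (ii) for $c=0$.

Choose $x_0$ with $\ell\nmid a(x_0)$. Then $x_0\equiv23\pmod{24}$, so $x_0$ is neither a square nor five times a square. As $x_0$ is prime to $6$, some prime greater than $5$ divides it to an odd power. We now consider three cases.

\medskip\noindent Case 1: $\ell=3$. We have $\Q(\sqrt{x_0})\not\subseteq\mathbb K$. By the Chebotarev density theorem, each value $\pm1$ of $\leg{x_0}Q$ occurs for a positive density of good primes $Q$. Fix a good prime $Q_0$ with $\leg{x_0}{Q_0}=-1$. By \eqref{mult}, there is an $i$ with $a(Q_0^{2i}x_0)\equiv c$. Then $a(Q^2Q_0^{2i}x_0)\equiv c$ for all good $Q$ with $\leg{x_0}Q=1$. This gives $\gg\sqrt X/\log X$ integers up to $X$.

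\medskip\noindent Case 2: $\ell=2$ and $c$ is odd. Apply Lemma \ref{serre} to $f$, and let $x_1$ and the Frobenius class be as in that lemma. Fix a good prime $Q\nmid x_1$. The character $\leg\cdot Q$ is ramified at $Q$. So a positive density of the primes $P$ in the class satisfy $\leg{Px_1}Q=-1$. For each such $P\nmid x_1$, the number $a(Px_1)$ is odd, and \eqref{mult} gives an $i<2^j$ with $a(Q^{2i}Px_1)\equiv c$. This yields $\gg X/\log X$ distinct integers up to $X$.

\medskip\noindent Case 3: $\ell=2$ and $c$ is even. By the last line of \eqref{mult}, it suffices to find a good prime $Q$ for which there are $\gg X/\log X$ integers $x\le X$ with
\begin{equation}\label{target}
Q\nmid x,\qquad a(Qx)\not\equiv0\pmod4 .
\end{equation}

Put $B=(\lambda+1)[SL_2(\Z):\Gamma_1(L)]$. By Lemma \ref{serre}, there is an integer $x_2$ such that $a(x_2)$ is odd and some prime $P>B$ divides $x_2$ exactly once. The field generated over $\mathbb K$ by the square roots of $1,2,\ldots,B$ is unramified at $P$, so it does not contain $\sqrt{x_2}$. Hence there is a good prime $Q$ with
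\[
\leg xQ=1\quad(1\le x\le B),\qquad\leg{x_2}Q=-1 .
\]

Consider the cusp form
\[
g=U_Qf-V_Qf=\sum b(x)q^x,\qquad b(x)=a(Qx)-a(x/Q).
\]
It has weight $\lambda+\frac12$ on $\Gamma_1(L)\cap\Gamma_0(Q)$, with the quadratic character $\leg Q\cdot$. For $Q\nmid x$, \eqref{rec} gives
\[
b(Qx)\equiv\Big(1-\leg xQ\Big)a(x)\pmod4 .
\]
Therefore
\begin{equation}\label{bq}
b(Qx_2)\equiv2\pmod4,\qquad b(Qx)\equiv0\pmod4\quad(1\le x\le B).
\end{equation}

By the first congruence, one of the forms $g$ and $g/2$ has integer coefficients and is nonzero modulo $2$. Call it $g'$. The form $(g'\vartheta)^2$ has weight $2\lambda+2$ on $\Gamma_1(L)\cap\Gamma_0(Q)$, and it is nonzero modulo $2$. By Sturm's bound \cite{Sturm}, $g'$ has an odd coefficient at some exponent
\[
x_3\le\frac{(\lambda+1)(Q+1)}{12}\,[SL_2(\Z):\Gamma_1(L)]\le BQ .
\]
The second congruence in \eqref{bq} shows that $Q\nmid x_3$. Thus $a(Qx_3)=b(x_3)\not\equiv0\pmod4$.

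Since $j\ge2$ and $Q\equiv1\pmod{24}$, we have $x_3\equiv23\pmod{24}$. So some prime not dividing $30Q$ divides $x_3$ to an odd power. Delete from $g'$ the terms whose exponents are divisible by $Q$. The result is a cusp form on $\Gamma_1(LQ^3)$, and Lemma \ref{serre} applies to it. It therefore has $\gg X/\log X$ odd coefficients with exponents up to $X$. Each of these exponents satisfies \eqref{target}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
We may assume that $j\ge2$. Let $\mathcal Z$ be the set of $n\ge0$ with $w(n)=1$ and $\phi(u_n)\equiv0\pmod{\ell^j}$. It is a union of residue classes modulo $5\ell^a$ for some $a$.

Let $\psi$ be as in the proof of Theorem \ref{nonvanishing}. By Theorem \ref{reduction}(i) and \eqref{defF}, there is a cusp form $f\in S_{\lambda+1/2}(\Gamma_1(L))$ with integer coefficients such that
\[
f\equiv\sum_{n\in\mathcal Z}S(r,t,n)q^{24n-1}\pmod{\ell^j}.
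\]
By Theorem \ref{nonvanishing}, $f\not\equiv0\pmod\ell$. So Theorem \ref{hecke} applies to $f$.

If $c\not\equiv0\pmod{\ell^j}$, then each $x$ with $a(x)\equiv c$ has the form $24n-1$ with $n\in\mathcal Z$ and $S(r,t,n)\equiv c$. The required bounds follow from Theorem \ref{hecke}(ii).

Finally, let $Q$ be as in Theorem \ref{hecke}(i). By the Chinese remainder theorem, a positive proportion of all $n$ lie in $\mathcal Z$ and satisfy $Q^{2\ell^j-1}\,\|\,24n-1$. For these $n$ we have $S(r,t,n)\equiv0\pmod{\ell^j}$. This proves the assertions for $c=0$.
\end{proof}

The method does not reach $p(n)$. That function corresponds to $h=1$, for which $\phi_h=1$ has no zero and the series \eqref{defF} vanishes.

\end{document}
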